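# What Correlated Randomness Adds to Perfectly Secure Two-Party Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players with private inputs wish to obtain a common, possibly random, output. A trusted dealer may give them correlated randomness in advance, and either player may cheat. We characterize the tasks that they can perform with perfect security: these are the strategic forms of finite games of perfect information in which chance moves only at the root. Thus the dealer contributes one public lottery, held before the players act, and contributes nothing when the task is deterministic. This settles the characterization problem of Alon, Nissenbaum, Omri, Paskin-Cherniavsky and Patra (2022), who solved the deterministic case with at most four outputs.

*JEL classification numbers:* C72, D82, D83.

*Keywords:* secure computation; correlated randomness; common knowledge; perfect information; realization plans.

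## 1 Introduction

In sealed-bid trade, arbitration and similar settings, a mediator collects private reports and announces one result to both sides. The mediator prevents either side from adapting its report to the other's, and reveals nothing beyond the result. A more modest intermediary is a *dealer*, who distributes correlated random values before the players know their inputs and then leaves. This paper asks when a dealer can replace the mediator exactly.

If a small probability of successful cheating is tolerated, a dealer always suffices. If no error is tolerated, a dealer still suffices whenever only one player receives the result (Ishai et al., 2013). When both players receive it, exact replacement can fail, and the boundary has been known only for deterministic tasks with at most four possible results (Alon et al., 2022).

Our objective is to locate this boundary for every finite task with a common output, deterministic or randomized.

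To see which tasks might be feasible, suppose that Alice chooses between two doors, $L$ and $R$, and Bob then chooses one of two prizes behind her door. Alice's input is a door. Bob's input is a contingent plan, and the result is the prize:

$$
\begin{array}{c|cccc}
 & (1,3) & (1,4) & (2,3) & (2,4)\\ \hline
L & 1&1&2&2\\
R & 3&4&3&4
\end{array}
$$

The players can play this game aloud. The conversation reveals only the prize, and whatever a cheating Bob does amounts to one of the four columns. Now delete the last column. Playing aloud is no longer secure, because Bob can still follow the deleted plan. A dealer could help Alice catch him with high probability. Our result implies that no dealer and no protocol can make the smaller task perfectly secure.

We call a task *positional* if it arises from a game tree in this way. The inputs are strategies, every pure strategy is available as an input, and the result is the leaf reached. We allow one public chance move, at the root. Theorem 1 states that the positional tasks are exactly those that can be performed with perfect security.

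The impossibility is proved under generous assumptions. A cheater may abort after seeing the result, and the players may use oblivious transfer and noisy channels in addition to the dealer. The matching protocol uses only plain messages and one public lottery, and it never aborts.

The proof rests on common knowledge. We show that every output $z$ has an associated event $E_z$ in the dealer's randomness, which each player can recognize alone. Under the inputs most favorable to $z$, the output is $z$ precisely on $E_z$. This forces the probability of $z$ to factor into a term for the dealer and a term for each player. We then examine the last stage of the protocol that resolves any uncertainty about the output. That stage identifies two sibling leaves, and the rest of the tree follows by induction.

### 1.1 Relation to literature

Ishai et al. (2013) study perfect security against cheating players in the presence of a dealer. They prove that every task with a single recipient is feasible and that some tasks with two recipients are not.

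The closest work is Alon et al. (2022). They characterize the feasible deterministic common-output tasks with at most four outputs, and find that in this range the dealer is of no help. They also show, for any number of outputs, that a task containing an embedded AND or XOR is infeasible. Theorem 1 removes both the bound on the number of outputs and the restriction to deterministic tasks. To our knowledge, no characterization was available in either extension. Our basic attack, in which a cheater continues as if he had a different view, is in the spirit of the guessing attacks in these two papers.

Without a dealer, Beaver (1989) and Kushilevitz (1992) characterize the deterministic functions that can be computed privately by players who follow the protocol. Künzler, Müller-Quade and Raub (2009) and Maji, Prabhakaran and Rosulek (2009) do so for players who may cheat. In the deterministic case, our positional class and its protocol are those of the latter two papers. What is new there is that arbitrary correlated randomness does not enlarge the class. Maji et al. (2011) show that *public* coins do not help to compute deterministic functions. Their result allows statistical error, so it cannot extend to general private correlations. Data and Prabhakaran (2018) give partial characterizations for randomized tasks with players who follow the protocol.

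Factorization conditions like the one in Proposition 2 appear in the theory of complete primitives (Kilian, 2000; Maji, Prabhakaran and Rosulek, 2012). Events that each player can recognize alone are the common knowledge events of Aumann (1976) and the common part of Gács and Körner (1973). Gurvich (1982) characterizes the strategic forms of perfect-information games, and realization plans are taken from the sequence form (von Stengel, 1996). The proofs below do not rely on any of these results.

**The structure of the paper.** Section 2 presents the model. Section 3 states the characterization and its consequences. Section 4 derives the common knowledge structure of a secure protocol, and Section 5 recovers the game tree from it. All proofs are in the appendix.

## 2 The model

Alice has an input $x\in X$ and Bob has an input $y\in Y$. A *functionality* $f$ assigns to each pair of inputs a distribution $f(\cdot\mid x,y)$ over a set $Z$ of outputs. Both players are to receive the same draw from this distribution. All sets are finite, and probabilities are arbitrary real numbers. We assume that every $z\in Z$ has positive probability for some pair of inputs. The functionality is *deterministic* if all its probabilities are $0$ or $1$.

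### 2.1 Protocols and perfect security

A *protocol* begins with a draw $r=(r_A,r_B)$ from a distribution $\rho$ with finite support $R$, independently of the inputs. Alice receives the share $r_A$ and Bob receives $r_B$. The shares include any private coins. The protocol is *without a dealer* if $r_A$ and $r_B$ are independent.

The draw is followed by $T$ stages. Each stage has a designated sender, a designated receiver and a channel. Both players submit a symbol to the channel. The channel draws a signal from a distribution that depends only on these two symbols, and only the receiver observes the signal. Plain messages, noisy channels and oblivious transfer are special cases. Silence counts as a symbol.[^1]

A player's *view at time $t$* consists of her input, her share and the signals she received in the first $t$ stages. In particular, a stage leaves the sender's view unchanged. The protocol prescribes each symbol as a function of the player's current view. It also prescribes an output in $Z\cup\{\bot\}$ as a function of her final view, where $\bot$ denotes an abort.

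A *deviation* of Bob is any randomized rule for choosing his symbols, together with a *report* computed from everything he has seen. An *ideal deviation* of Bob operates against a mediator, as follows.

1. Bob draws an input $\hat y$ from a distribution $p$ on $Y$.
2. The mediator draws $z$ from $f(\cdot\mid x,\hat y)$ and shows it to Bob.
3. Bob chooses a report and decides whether Alice receives $z$ or $\bot$. The joint distribution of these choices depends only on $(\hat y,z)$.

Additional private randomness does not enlarge this class, as it can be averaged out conditional on $\hat y$. Deviations of Alice are defined symmetrically.

**Definition 1.** A protocol *computes $f$ perfectly* if the following hold.

- When both players follow it on inputs $(x,y)$, they output the same element of $Z$, with distribution $f(\cdot\mid x,y)$.
- For every deviation of either player there is an ideal deviation such that, for every input of the other player, the report and the other player's output have the same joint distribution under both.

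The protocol has *guaranteed output* if the ideal deviations can be chosen never to deliver $\bot$.

This is the usual notion of perfect stand-alone security with abort (see Goldreich, 2004).

[^1]: A round of simultaneous messages can be written as two stages. Under the standard convention that a cheater may wait for the other player's message, this preserves security.

### 2.2 Positional functionalities

A *tree* is a finite rooted tree in which every inner node belongs to Alice or to Bob. The owner of a node chooses one of its children, and all choices are observed. A *game form* consists of a public chance move that selects one of finitely many trees, called *branches*, each with positive probability. A pure strategy specifies a choice at each of the player's nodes in every branch. Two strategies of a player are *equivalent* if they induce the same distribution over leaves against every strategy of the opponent.

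**Definition 2.** A functionality $f$ is *positional* if there are a game form whose leaves are in one-to-one correspondence with $Z$, and an assignment of a mixed strategy to each input, such that:

- the strategies assigned to $x$ and $y$ induce the distribution $f(\cdot\mid x,y)$ over leaves; and
- every pure strategy of either player is equivalent to the strategy assigned to one of that player's inputs.

**Example 1.** *Five outputs.* Consider the following function, familiar from Beaver (1989) and Kushilevitz (1992):

$$
\begin{pmatrix}1&1&2\\4&5&2\\4&3&3\end{pmatrix}.
$$

Each output occupies a rectangle, so there is no embedded AND or XOR. The function also has too many outputs for the characterization of Alon et al. (2022).

It is not positional. The first genuine move in a tree would divide the mover's inputs into groups that share no output. Here every two adjacent rows share an output, and so do every two adjacent columns.

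**Example 2.** *The timing of chance.* Alice holds a bit and Bob has a single input.

Suppose first that the output is Alice's bit with probability $1/2$ and an erasure symbol otherwise. This functionality is positional: chance selects either a single leaf or a tree in which Alice announces her bit.

Suppose instead that the output is Alice's bit together with an independent fair coin. A game form for this functionality would need two branches, each offering Alice two leaves. She would then have four inequivalent pure strategies but only two inputs. Hence this functionality is not positional, although each of its two components is.

## 3 The characterization

**Theorem 1.** *For every functionality $f$, the following are equivalent:*

1. *Some protocol computes $f$ perfectly.*
2. *The functionality $f$ is positional.*
3. *Some protocol computes $f$ perfectly, with guaranteed output, using only plain messages, private coins and one initial public lottery.*

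The protocol in the third statement plays the game aloud. The substance of the theorem is that the first statement implies the second.

The theorem also identifies the tasks for which the dealer is needed.

**Corollary 1.** *A functionality can be computed perfectly without a dealer if and only if it is positional and $\max_{x,y}f(z\mid x,y)=1$ for every $z$. Equivalently, it is positional with a game form that has a single branch.*

**Corollary 2.** *Suppose that a deterministic functionality can be computed perfectly, with abort, using an arbitrary dealer and arbitrary channels as in Section 2.1. Then it can be computed perfectly, with guaranteed output, by a deterministic protocol that uses plain messages and no dealer.*

Thus the function in Example 1 is infeasible. The erasure in Example 2 is feasible with a dealer but not without one. The bit-and-coin task in that example is infeasible even with a dealer.

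The criterion can be checked efficiently.

**Proposition 1.** *Given the table of a functionality with rational probabilities, one can decide in polynomial time whether it is positional.*

Our analysis concerns common outputs. The corresponding problem in which the two players receive different outputs is not resolved here.

## 4 Common knowledge in a secure protocol

Fix a protocol that computes $f$ perfectly. A *run* is an execution in which both players follow the protocol and which has positive probability given its inputs. For a view $\alpha$ of Alice at time $t$, let $O(\alpha)$ be the set of outputs of all runs, over all inputs of Bob, in which she has that view. Define $O(\beta)$ in the same way for a view $\beta$ of Bob. These are the outputs that each player still considers possible.

Suppose that Bob has ruled out an output which Alice has not. He can then pretend to have a view that leads to this output, and he succeeds with positive probability. Perfect security requires that this attack have an exact ideal counterpart.

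**Lemma 1.** *Suppose that in a run with inputs $(x,y)$ the views at time $t$ are $\alpha$ and $\beta$, and let $z'\in O(\alpha)\setminus O(\beta)$. Then there are $p\in\Delta(Y)$ and $k:Y\times Z\to[0,1]$ such that*

$$
\sum_{\hat y}p(\hat y)\,k(\hat y,z)\,f(z\mid\tilde x,\hat y)=f(z\mid\tilde x,y)
\qquad\text{for all }\tilde x\in X\text{ and }z\notin O(\beta). \tag{1}
$$

*Moreover, some $\hat y$ with $p(\hat y)>0$ satisfies $f(z'\mid x,\hat y)>0$ and $k(\hat y,z')<1$. The symmetric statement holds for Alice.*

If Bob's input is extremal for an output, he cannot imitate this attack in the ideal world. He therefore cannot be the first to rule that output out. When both inputs are extremal, neither player can be first, so the matter must be settled at the start.

**Proposition 2.** *For every $z\in Z$ there are an event $E_z\subseteq R$ and functions $a_z:X\to[0,1]$ and $b_z:Y\to[0,1]$, each attaining the value $1$, with the following properties.*

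1. *Whether $r\in E_z$ is determined by $r_A$ alone, and also by $r_B$ alone.*
2. *With $c_z=\rho(E_z)>0$,*
$$
f(z\mid x,y)=c_z\,a_z(x)\,b_z(y)\qquad\text{for all }x,y. \tag{2}
$$
3. *If $a_z(x)=b_z(y)=1$, then a run on $(x,y)$ has output $z$ if and only if its draw lies in $E_z$.*

Note that $c_z=\max_{x,y}f(z\mid x,y)$, so the three factors in (2) are determined by $f$. Write $a(x)=(a_z(x))_{z\in Z}$ and $b(y)=(b_z(y))_{z\in Z}$, and define

$$
\mathcal A=\operatorname{conv}\{a(x):x\in X\},\qquad \mathcal B=\operatorname{conv}\{b(y):y\in Y\}.
$$

For a draw $r$, let $Z(r)=\{z:r\in E_z\}$. This set is common knowledge between the players. Let $\mathcal S=\{Z(r):r\in R\}$. Its members cover $Z$, and they will turn out to be the leaf sets of the branches.

We call $f$ *reduced* if no row $f(\cdot\mid x,\cdot)$ is a convex combination of the rows of other inputs, and likewise for columns. By (2), this means that the vectors $a(x)$ are distinct vertices of $\mathcal A$ and the vectors $b(y)$ are distinct vertices of $\mathcal B$. The general case is brought to this one in Appendix A.6.

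**Proposition 3.** *Assume that $f$ is reduced.*

1. *Fix $y$, an output $z$, and an event $V$ determined by Bob's view. There is a number $\kappa$ such that $\Pr(V\text{ and output }z\mid x,y)=\kappa f(z\mid x,y)$ for every $x$. The symmetric statement holds for Alice.*
2. *For all $S\in\mathcal S$, $a\in\mathcal A$ and $b\in\mathcal B$,*
$$
\sum_{z\in S}a_zb_z=1. \tag{3}
$$

## 5 From the last stage to the tree

Equation (3) is the identity satisfied by strategies in a tree. Let $\Gamma$ be a tree with leaf set $S$. The *plan* of a pure strategy is the vector in $\{0,1\}^S$ that marks the leaves whose paths agree with that strategy. The plan of a mixed strategy is the corresponding average. If the players use plans $a$ and $b$, leaf $z$ is reached with probability $a_zb_z$.

Let $\mathcal A(\Gamma)$ and $\mathcal B(\Gamma)$ be the polytopes of plans of Alice and Bob. Their vertices are the pure plans. Each polytope determines the other.

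**Lemma 2.** *For every tree $\Gamma$ with leaf set $S$,*

$$
\mathcal A(\Gamma)=\Big\{a\in\mathbb R_+^S:\ \sum_{z\in S}a_zb_z=1\ \text{ for all }b\in\mathcal B(\Gamma)\Big\},
$$

*and symmetrically for $\mathcal B(\Gamma)$.*

The next proposition is the main step toward Theorem 1.

**Proposition 4.** *Suppose that a protocol computes a reduced functionality perfectly. Then $\mathcal S$ is a partition of $Z$. Moreover, for each $S\in\mathcal S$ there is a tree $\Gamma_S$ with leaf set $S$, such that*

$$
\mathcal A=\prod_{S\in\mathcal S}\mathcal A(\Gamma_S),\qquad
\mathcal B=\prod_{S\in\mathcal S}\mathcal B(\Gamma_S).
$$

The proof is by induction on the number of outputs. Just before the last stage that resolves any uncertainty, one player, say Alice, knows the output, while Bob may still hesitate between two outputs $z$ and $z'$. By Lemma 1, Alice can move probability away from either of them without lowering her coordinate at any other output.

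This allows us to delete $z'$, or to delete $z$, and obtain a secure protocol with one output fewer. The two smaller problems are described by trees. Comparing them shows that $z$ and $z'$ are sibling leaves below a node of Alice.

## References

Alon, B., O. Nissenbaum, E. Omri, A. Paskin-Cherniavsky, and A. Patra (2022). On perfectly secure two-party computation for symmetric functionalities with correlated randomness. *Theory of Cryptography Conference*, 532–561. Cryptology ePrint Archive 2022/1504.

Aumann, R. J. (1976). Agreeing to disagree. *Annals of Statistics* 4, 1236–1239.

Beaver, D. (1989). Perfect privacy for two-party protocols. *DIMACS Workshop on Distributed Computing and Cryptography*.

Data, D. and M. Prabhakaran (2018). Towards characterizing securely computable two-party randomized functions. *Public-Key Cryptography*.

Gács, P. and J. Körner (1973). Common information is far less than mutual information. *Problems of Control and Information Theory* 2, 149–162.

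Goldreich, O. (2004). *Foundations of Cryptography, Volume II*. Cambridge University Press.

Gurvich, V. (1982). On the normal form of positional games. *Soviet Mathematics Doklady* 25.

Ishai, Y., E. Kushilevitz, S. Meldgaard, C. Orlandi, and A. Paskin-Cherniavsky (2013). On the power of correlated randomness in secure computation. *Theory of Cryptography Conference*.

Kilian, J. (2000). More general completeness theorems for secure two-party computation. *ACM Symposium on Theory of Computing*.

Künzler, R., J. Müller-Quade, and D. Raub (2009). Secure computability of functions in the IT setting with dishonest majority and applications to long-term security. *Theory of Cryptography Conference*.

Kushilevitz, E. (1992). Privacy and communication complexity. *SIAM Journal on Discrete Mathematics* 5, 273–284.

Maji, H. K., P. Ouppaphan, M. Prabhakaran, and M. Rosulek (2011). Exploring the limits of common coins using frontier analysis of protocols. *Theory of Cryptography Conference*.

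Maji, H. K., M. Prabhakaran, and M. Rosulek (2009). Complexity of multi-party computation problems: The case of 2-party symmetric secure function evaluation. *Theory of Cryptography Conference*.

Maji, H. K., M. Prabhakaran, and M. Rosulek (2012). A unified characterization of completeness and triviality for secure function evaluation. *INDOCRYPT*.

von Stengel, B. (1996). Efficient computation of behavior strategies. *Games and Economic Behavior* 14, 220–246.

## A Appendices

### A.1 Proof of Lemma 1

Since $z'\in O(\alpha)$, there is a run with output $z'$ in which Alice's view at time $t$ is $\alpha$. Call it the *target run*, and let $\beta'$ be Bob's view in it at time $t$.

Consider the following deviation. Bob follows the protocol with input $y$ up to time $t$. If his view is not $\beta$, he continues to follow it and reports $0$. If his view is $\beta$, he reports $1$ and continues as the protocol prescribes for a player whose view at time $t$ is $\beta'$.

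The deviation has two properties.

First, fix $\tilde x\in X$ and $z\notin O(\beta)$. No run with output $z$ passes through $\beta$, and executions that do not pass through $\beta$ are unaffected by the deviation. Therefore

$$
\Pr(\text{report }0\text{, Alice outputs }z\mid\tilde x)=f(z\mid\tilde x,y).
$$

Second, let Alice's input be $x$. With positive probability, the views at time $t$ are $(\alpha,\beta)$. From then on, the players act as if their views were $(\alpha,\beta')$. The channels have no memory, so with positive probability the remaining stages repeat those of the target run. Therefore

$$
\Pr(\text{report }1\text{, Alice outputs }z'\mid x)>0.
$$

Take an ideal deviation that matches this deviation, and let $p$ be its distribution over inputs. Let $k(\hat y,z)$ be the probability that, after submitting $\hat y$ and seeing $z$, it reports $0$ and delivers $z$.

The first property is exactly (1). By the second, there is an input $\hat y$ with $p(\hat y)>0$ and $f(z'\mid x,\hat y)>0$ for which the report is $1$ with positive probability after seeing $z'$. For this input, $k(\hat y,z')<1$. ∎

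### A.2 Proof of Proposition 2

Fix $z$. The vectors $v_y=f(z\mid\cdot,y)\in\mathbb R_+^X$ generate a nonzero pointed polyhedral cone. Call $y$ *extreme* if $v_y$ is nonzero, lies on an extreme ray of this cone, and has maximal length among the vectors $v_{\hat y}$ on that ray. Every $v_y$ is a nonnegative combination of the vectors of extreme inputs. Define extreme inputs of Alice symmetrically, using the vectors $f(z\mid x,\cdot)$.

**Step 1: A player with an extreme input is never the first to rule out $z$.**

Let $y$ be extreme. Suppose that in some run with Bob's input $y$, the views at some time satisfy $z\in O(\alpha)\setminus O(\beta)$. Lemma 1, with $z'=z$, gives

$$
\sum_{\hat y}p(\hat y)\,k(\hat y,z)\,v_{\hat y}=v_y .
$$

Since $v_y$ lies on an extreme ray, every nonzero term of the sum lies on that ray. By maximality, each such term equals $p(\hat y)k(\hat y,z)\lambda_{\hat y}v_y$ with $\lambda_{\hat y}\le1$. Hence $\sum_{\hat y}p(\hat y)k(\hat y,z)\ge1$.

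It follows that $k(\hat y,z)=1$ whenever $p(\hat y)>0$, contradicting Lemma 1. Thus $z\in O(\alpha)$ implies $z\in O(\beta)$ at every time. If Alice's input is extreme, the reverse implication holds.

**Step 2: The event $E_z$.**

Let both $x$ and $y$ be extreme, and consider a run on $(x,y)$ with views $\alpha_t$ and $\beta_t$. By Step 1,

$$
z\in O(\alpha_t)\iff z\in O(\beta_t)\qquad\text{for every }t .
$$

In each stage, the sender's view is unchanged, and so is her set of possible outputs. The common truth value of the two statements is therefore constant in $t$. At time $T$, it says that the output of the run is $z$. At time $0$, the views are $(x,r_A)$ and $(y,r_B)$. Consequently,

$$
\text{the output is }z\iff z\in O(x,r_A)\iff z\in O(y,r_B).
$$

Every $r\in R$ occurs in some run on $(x,y)$. Hence the last two conditions define the same subset of $R$. One description of this subset does not involve $y$, and the other does not involve $x$. The subset is therefore the same for all extreme pairs. Denote it by $E_z$.

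This event is determined by either share, and $f(z\mid x,y)=\rho(E_z)=c_z$ for every extreme pair.

**Step 3: Factorization.**

For an arbitrary $x$, write $f(z\mid x,\cdot)=\sum_i\mu_i f(z\mid x_i,\cdot)$ with $x_i$ extreme and $\mu_i\ge0$. For an arbitrary $y$, write $v_y=\sum_j\nu_jv_{y_j}$ with $y_j$ extreme and $\nu_j\ge0$. Then

$$
f(z\mid x,y)=c_z\Big(\sum_i\mu_i\Big)\Big(\sum_j\nu_j\Big).
$$

Set $a_z(x)=\sum_i\mu_i$ and $b_z(y)=\sum_j\nu_j$, using the trivial decomposition for extreme inputs. Since $z$ has positive probability somewhere, $c_z>0$.

All nonzero vectors $v_y$ now lie on one ray, so the extreme inputs are exactly those with the longest vector. Hence $b_z\le1$, with equality exactly at the extreme inputs. The same holds for $a_z$. The third assertion now follows from Step 2. ∎

### A.3 Proof of Proposition 3

**Proof of the first statement.** Consider the deviation in which Bob follows the protocol with input $y$ and reports whether $V$ occurred. Alice's output has distribution $f(\cdot\mid x,y)$ and is never $\bot$.

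A matching ideal deviation therefore delivers the output with probability one. Its input distribution $p$ satisfies

$$
\sum_{\hat y}p(\hat y)f(\cdot\mid x,\hat y)=f(\cdot\mid x,y)\qquad\text{for every }x.
$$

Since $f$ is reduced, $p(y)=1$. Take $\kappa$ to be the probability that the ideal deviation reports $V$ after submitting $y$ and seeing $z$.

**Proof of the second statement.** Fix $S\in\mathcal S$ and let $E=\{r\in R:Z(r)=S\}$. This event has positive probability, and each player's view determines whether it occurred.

Fix $z$, and choose $x^*$ and $y^*$ with $a_z(x^*)=b_z(y^*)=1$. Apply the first statement to Bob and then to Alice, using (2). This gives

$$
\Pr(E,z\mid x,y)=a_z(x)\Pr(E,z\mid x^*,y)=a_z(x)\,b_z(y)\Pr(E,z\mid x^*,y^*).
$$

By Proposition 2, the last probability is $\rho(E\cap E_z)$. It equals $\rho(E)$ if $z\in S$ and $0$ otherwise. Summing over $z$ and dividing by $\rho(E)$ yields (3) for $a(x)$ and $b(y)$. Bilinearity extends it to $\mathcal A\times\mathcal B$. ∎

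### A.4 Proof of Lemma 2

A pair of pure strategies reaches exactly one leaf, which gives one inclusion. We prove the other by induction on the tree. It is immediate for a single leaf.

Let $a\ge0$ satisfy $\langle a,b\rangle=1$ for all $b\in\mathcal B(\Gamma)$. Let $\Gamma_j$ be the subtrees below the root, and let $a^j$ be the restriction of $a$ to the leaves of $\Gamma_j$.

Suppose that Bob owns the root. Each plan in $\mathcal B(\Gamma_j)$, extended by zeros, belongs to $\mathcal B(\Gamma)$. By induction, $a^j\in\mathcal A(\Gamma_j)$ for every $j$. Thus $a\in\prod_j\mathcal A(\Gamma_j)=\mathcal A(\Gamma)$.

Suppose that Alice owns the root. Then $\mathcal B(\Gamma)=\prod_j\mathcal B(\Gamma_j)$. Varying one factor at a time shows that $\langle a^j,\cdot\rangle$ is a constant $\lambda_j\ge0$ on $\mathcal B(\Gamma_j)$, with $\sum_j\lambda_j=1$.

If $\lambda_j>0$, induction gives $a^j/\lambda_j\in\mathcal A(\Gamma_j)$. If $\lambda_j=0$, then $a^j=0$, because every leaf agrees with some strategy of Bob. Hence $a$ is the plan of a strategy that enters $\Gamma_j$ with probability $\lambda_j$. ∎

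### A.5 Proof of Proposition 4

We use induction on $|Z|$, over all reduced functionalities and all protocols that compute them perfectly.

Suppose first that, in every run and at every time, both sets of possible outputs are singletons. This includes the case $|Z|=1$. The output is then determined by $(x,r_A)$ and also by $(y,r_B)$, so it depends on neither input. Thus $a_z\equiv b_z\equiv1$ for every $z$. By (3), each $S\in\mathcal S$ is a singleton, and the conclusion holds with single-leaf trees.

Otherwise, let $t$ be the last time at which some run has a set of possible outputs that is not a singleton. Final views determine the output, so $t<T$. By symmetry, assume that Alice is the sender in stage $t+1$. Her view does not change in that stage. Hence **in every run her set of possible outputs at time $t$ is a singleton**.

It follows that Bob has a view $\beta$ at time $t$, with some input $y_0$, such that $O(\beta)$ contains two distinct outputs $z$ and $z'$. Fix them for the rest of the proof. Steps 1–4 hold equally with $z$ and $z'$ interchanged.

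**Step 1: Alice can move away from $z'$.**

*Claim 1. If $a_{z'}(x)>0$, there is $q\in\mathcal A$ with $q_w\ge a_w(x)$ for all $w\ne z'$ and $q_z>a_z(x)$.*

Since $z'\in O(\beta)$, the view $\beta$ and the output $z'$ occur together with positive probability for some input of Alice. In particular, $b_{z'}(y_0)>0$. By Proposition 3(1) and (2), they also occur together with positive probability on $(x,y_0)$.

Take such a run, and let $\alpha$ be Alice's view at time $t$. Then $O(\alpha)=\{z'\}$, so $z\in O(\beta)\setminus O(\alpha)$. Apply Lemma 1 with the players interchanged, and substitute (2). We obtain $p\in\Delta(X)$ and $k$ such that

$$
\sum_{\hat x}p(\hat x)\,k(\hat x,w)\,a_w(\hat x)=a_w(x)\qquad\text{for all }w\ne z'.
$$

Moreover, some $\hat x$ with $p(\hat x)>0$ has $a_z(\hat x)>0$ and $k(\hat x,z)<1$. The vector $q=\sum_{\hat x}p(\hat x)a(\hat x)$ proves the claim.

Put $d=q-a(x)$. Choose any $S\in\mathcal S$ that contains $z$, and any $y$ with $b_z(y)>0$. Such $S$ and $y$ exist. By (3),

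$$
\sum_{w\in S}d_w\,b_w(y)=0.
$$

The term with $w=z$ is positive, and only a term with $w=z'$ can be negative. Therefore $z'\in S$, $b_{z'}(y)>0$ and $d_{z'}<0$.

The vector $q$ of Claim 1 thus satisfies $q_{z'}<a_{z'}(x)$. Repeating the argument with $z$ and $z'$ interchanged, we also obtain

$$
z\in S\iff z'\in S\quad\text{for all }S\in\mathcal S,
\qquad
b_z(y)>0\iff b_{z'}(y)>0\quad\text{for all }y\in Y. \tag{4}
$$

**Step 2: Alice can avoid $z'$ altogether.**

Let $X'=\{x:a_{z'}(x)=0\}$, and let

$$
\mathcal F=\{a\in\mathcal A:a_{z'}=0\}=\operatorname{conv}\{a(x):x\in X'\}.
$$

*Claim 2. For every $a\in\mathcal A$ there is $q\in\mathcal F$ with $q_w\ge a_w$ for all $w\ne z'$.*

Among the points $q\in\mathcal A$ that satisfy these inequalities, choose one that minimizes $q_{z'}$. The minimum exists by compactness.

Suppose that $q_{z'}>0$. A representation of $q$ as a convex combination of the vectors $a(x)$ then gives positive weight to some $x$ with $a_{z'}(x)>0$. Replace this $a(x)$ by the vector from Claim 1. The coordinate $z'$ strictly decreases, and no other coordinate decreases. This contradicts minimality and proves the claim.

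**Step 3: A secure protocol with one output fewer.**

Let $f'$ be the restriction of $f$ to $X'\times Y$, with output set $Z\setminus\{z'\}$. Modify the protocol by restricting Alice to inputs in $X'$, and by having either player output $\bot$ wherever the original protocol prescribes $z'$.

*Claim 3. The modified protocol computes $f'$ perfectly.*

When both players follow it, $z'$ never occurs, so their outputs are correct. For a deviation of Bob, the original ideal deviation still works. Indeed, when $x\in X'$, the output $z'$ has probability zero in the ideal execution, and hence also in the real one.

For a deviation of Alice, take the original ideal deviation, and construct a new one as follows.

1. Draw $\hat x$ as the original does. Let $q\in\mathcal F$ be given by Claim 2 for $a(\hat x)$.
2. Submit a random input in $X'$ whose expected vector $a(\cdot)$ is $q$.
3. On seeing $w$, set $\hat z=w$ with probability $a_w(\hat x)/q_w$. Otherwise set $\hat z=z'$.
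4. Choose the report and the delivery decision as the original does after $(\hat x,\hat z)$, except that Bob always receives $\bot$ when $\hat z=z'$.

Given $\hat x$ and Bob's input $y$, the mediator draws $w\ne z'$ with probability $c_wq_wb_w(y)$. Hence $\hat z=w$ with probability $c_wa_w(\hat x)b_w(y)=f(w\mid\hat x,y)$. The remaining probability is $f(z'\mid\hat x,y)$.

Thus $\hat z$ has the distribution seen by the original ideal deviation, and it equals the mediator's draw whenever $\hat z\ne z'$. The new ideal deviation therefore reproduces the original joint distribution, with Bob's output $z'$ replaced by $\bot$. This is the real distribution under the modified protocol, which proves the claim.

**Step 4: Applying the induction hypothesis.**

By Claim 2, for each $w\ne z'$ some $x\in X'$ has $a_w(x)=1$. So every such $w$ occurs under $f'$, and the factors $c_w$, $a_w$ and $b_w$ are unchanged. By Proposition 2(3), the events $E_w$ are unchanged as well. The family associated with the modified protocol is therefore

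$$
\mathcal S'=\{S\setminus\{z'\}:S\in\mathcal S\}.
$$

We next check that $f'$ is reduced. For rows, this is inherited from $f$. For columns, choose $x$ with $a_{z'}(x)=1$, a vector $q\in\mathcal F$ as in Claim 2 for $a(x)$, and a set $S\in\mathcal S$ containing $z'$. Subtracting two instances of (3) gives

$$
b_{z'}=\sum_{w\in S\setminus\{z'\}}\big(q_w-a_w(x)\big)\,b_w\qquad\text{for all }b\in\mathcal B.
$$

Deleting the coordinate $z'$ is therefore injective on $\mathcal B$. It maps the distinct vertices $b(y)$ to distinct vertices of the projected polytope. Hence $f'$ is reduced.

By the induction hypothesis, $\mathcal S'$ is a partition of $Z\setminus\{z'\}$. By (4), a member of $\mathcal S$ contains $z'$ exactly when it contains $z$. It follows that $\mathcal S$ is a partition of $Z$, with one member $S_0$ containing both $z$ and $z'$.

The induction hypothesis also supplies trees $\Gamma'_S$ with leaf sets $S\setminus\{z'\}$. After the coordinate $z'$ is deleted, $\mathcal F$ becomes $\prod_S\mathcal A(\Gamma'_S)$ and $\mathcal B$ becomes $\prod_S\mathcal B(\Gamma'_S)$.

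We record two consequences. First, the vertices of the latter product are zero-one vectors, so

$$
b_w(y)\in\{0,1\}\qquad\text{for all }y\in Y\text{ and }w\ne z'. \tag{5}
$$

Second, define

$$
\mathcal A^*=\Big\{a\in\mathbb R_+^Z:\ \sum_{w\in S}a_wb_w=1\ \text{ for all }S\in\mathcal S,\ b\in\mathcal B\Big\}.
$$

Lemma 2, applied to each $\Gamma'_S$, shows that

$$
\{a\in\mathcal A^*:a_{z'}=0\}=\mathcal F\subseteq\mathcal A. \tag{6}
$$

**Step 5: Attaching the two leaves.**

Apply Steps 2–4 with $z$ and $z'$ interchanged. The counterpart of (5) shows that $b_{z'}(y)\in\{0,1\}$ as well. Together with (4), this gives $b_{z'}(y)=b_z(y)$ for every $y$. The counterpart of (6) is

$$
\{a\in\mathcal A^*:a_z=0\}\subseteq\mathcal A. \tag{7}
$$

Obtain $\Gamma_{S_0}$ from $\Gamma'_{S_0}$ by replacing the leaf $z$ with a node of Alice whose children are the leaves $z$ and $z'$. For $S\ne S_0$, set $\Gamma_S=\Gamma'_S$.

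Bob's plans in the new trees are his old plans with the coordinate $z$ copied to $z'$. Since $b_{z'}=b_z$ on $\mathcal B$, we have

$$
\mathcal B=\prod_{S\in\mathcal S}\mathcal B(\Gamma_S).
$$

Lemma 2 now gives $\mathcal A^*=\prod_S\mathcal A(\Gamma_S)$, and (3) gives $\mathcal A\subseteq\mathcal A^*$.

Conversely, every vertex of $\mathcal A^*$ is a pure plan. A pure strategy selects only one child of the new node, so its plan has $a_z=0$ or $a_{z'}=0$. By (6) and (7), this plan belongs to $\mathcal A$. Hence $\mathcal A=\mathcal A^*$, which completes the induction. ∎

### A.6 Proof of Theorem 1

**(1) ⇒ (2).** Suppose that the row of an input $x$ is a convex combination of other rows, and delete $x$. The protocol still computes the remaining functionality perfectly. An ideal deviation that would have submitted $x$ can instead submit an input drawn from the combination, and then continue as if it had submitted $x$.

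Moreover, if the remaining functionality is positional, so is the original one: assign to $x$ the corresponding mixture of strategies. The same reasoning applies to columns. By repeating these deletions, we may assume that $f$ is reduced.

Apply Proposition 4. Since $\mathcal S$ is a partition, for each $z\in S$ we have $E_z=\{r:Z(r)=S\}$. Hence $c_z$ takes a common value $c_S$ on $S$, and $\sum_Sc_S=1$. Let chance select $\Gamma_S$ with probability $c_S$.

Assign to $x$ a mixed strategy with plan $a(x)$, and to $y$ a mixed strategy with plan $b(y)$. A leaf $z\in S$ is then reached with probability $c_Sa_z(x)b_z(y)=f(z\mid x,y)$.

Every pure plan of Alice is a vertex of $\mathcal A$, and so equals $a(x)$ for some $x$. The same holds for Bob. Strategies with the same plan are equivalent, so $f$ is positional.

**(2) ⇒ (3).** The public lottery selects the branch. Each player privately draws a pure strategy from the mixed strategy assigned to her input. The players then announce their moves in turn. A missing or illegal move is replaced by a fixed legal one, and any other message is ignored. Both players output the leaf reached. When both follow these instructions, the output has distribution $f(\cdot\mid x,y)$.

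Consider a deviation of Bob, and fix all his private randomness, which is independent of the lottery and of Alice's coins. His behavior then defines a pure strategy in the game form. His report is determined by this randomness and the leaf, because the leaf determines the branch and all of Alice's messages.

The ideal deviation draws Bob's private randomness and submits an input whose strategy is equivalent to the resulting pure strategy. It computes the report from the output it sees, and always delivers that output. The two joint distributions coincide for every $x$. Deviations of Alice are handled symmetrically.

**(3) ⇒ (1)** is immediate. ∎

### A.7 Proofs of Corollaries 1 and 2

In a positional functionality, $\max_{x,y}f(z\mid x,y)$ is the probability of the branch containing $z$. This is because the pure strategies leading to $z$ are available as inputs. Thus all these maxima equal $1$ exactly when there is a single branch. In that case, the protocol of Theorem 1(3) needs no lottery.

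Conversely, suppose that $f$ is computed perfectly with independent shares. Then $f$ is positional by Theorem 1. By Proposition 2, the event $E_z$ is determined by each of two independent variables, so it is independent of itself. Its probability is positive and therefore equals $1$. This proves Corollary 1.

If $f$ is deterministic and can be computed perfectly, it is positional and all the maxima equal $1$. Its game form therefore has a single branch. Each input's plan is a zero-one vector, as one sees by playing it against the opponent's pure strategies. A zero-one vector in a plan polytope is a vertex, and hence a pure plan. The protocol therefore needs no private coins either. This proves Corollary 2. ∎

### A.8 Proof of Proposition 1

For each $z$, choose $(x^*,y^*)$ maximizing $f(z\mid x,y)$, and set

$$
c_z=f(z\mid x^*,y^*),\qquad a_z(x)=\frac{f(z\mid x,y^*)}{c_z},\qquad b_z(y)=\frac{f(z\mid x^*,y)}{c_z}.
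$$

Reject unless (2) holds. If $f$ is positional, $a(x)$ and $b(y)$ are the plans of the assigned strategies.

**Step 1: Recovering the only possible game form.**

Say that Alice *separates* two distinct outputs $z,z'$ if no input $x$ has $a_z(x)=a_{z'}(x)=1$. Define separation by Bob in the same way.

Suppose that $f$ is positional. Remove nodes with a single child, and merge consecutive nodes with the same owner. These operations do not change the plan polytopes. Since all pure plans are available, two leaves in different branches are separated by neither player. Two leaves in the same branch are separated exactly by the owner of the last node common to their paths.

The branches are therefore the connected components of the graph that joins separated outputs. Now consider the leaves below an inner node. On this set, the owner's separation graph is connected. The opponent's graph is disconnected, and its components are the leaf sets of the node's children, since each child is a leaf or belongs to the opponent.

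These observations reconstruct the trees recursively in polynomial time. Reject if the reconstruction fails.

**Step 2: Verifying the game form.**

Check that $c_z$ is constant on each branch, and that these constants sum to $1$ over the branches.

Next check that each $a(x)$ is a plan. To do so, propagate its leaf values upward. Add the values of the children at Alice's nodes, require them to be equal at Bob's nodes and pass up the common value, and require the value $1$ at the root of each branch. Treat each $b(y)$ symmetrically.

Finally, count Alice's distinct pure plans. A leaf has one. The counts add at her nodes, multiply at Bob's nodes, and multiply across branches. All pure plans are available exactly when this number equals the number of distinct zero-one vectors among the $a(x)$. Perform the same test for Bob.

Each of these computations takes polynomial time. The tests all succeed exactly when the recovered game form satisfies Definition 2. ∎
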